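\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
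\newcommand{\bbone}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\defn}[1]{\emph{#1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Et}{Et}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\uRep}{\underline{Rep}}
\DeclareMathOperator{\uPerm}{\underline{Perm}}

\title{Subcategories of discrete pre-Tannakian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harman and Snowden showed that a pre-Tannakian category that is discrete, i.e., generated by \'etale algebras, is a weak abelian envelope of a category built from a group and a measure. We extend this description to all pre-Tannakian categories in characteristic~0: every one of them is a tensor subcategory of such an envelope. For finitely generated categories, the group can always be taken to be the infinite symmetric group, with any prescribed measure. We also show that a discrete category is not determined by its oligomorphic fundamental group and measure, which answers a question of Harman and Snowden.
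\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Fix an algebraically closed field $k$ of characteristic~0. By a theorem of Deligne \cite{Deligne2}, pre-Tannakian categories of moderate growth over $k$ come from affine supergroups. Much less is known about categories of faster growth. Harman and Snowden \cite{repst} found a large supply of them by attaching an additive tensor category $\uPerm(G;\mu)$ to an admissible (or pro-oligomorphic) group $G$ with a measure $\mu$. In \cite{discrete} they proved a partial converse, which we now recall.

Call a pre-Tannakian category \defn{discrete} if each of its objects is a subquotient of an \'etale algebra, and \defn{strongly discrete} if each is a quotient of one. A \defn{weak abelian envelope} of a tensor category $\cP$ is a pre-Tannakian category $\cC$ with a fully faithful tensor functor $\cP \to \cC$ such that all objects of $\cC$ are subquotients of objects of $\cP$.

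\begin{theorem}[{\cite[Theorem~1.3]{discrete}}] \label{thm:HS}
A discrete pre-Tannakian category $\cC$ is a weak abelian envelope of $\uPerm(G;\mu)$ for some admissible group $G$ and measure $\mu$. If $\cC$ is strongly discrete, it is the abelian envelope, and is thus determined by $(G,\mu)$.
\end{theorem}

Their theorem holds in any characteristic. The group produced by its proof is the \defn{oligomorphic fundamental group} $\pi^{\rm olig}(\cC)$; see \S \ref{ss:fund}.

Theorem~\ref{thm:HS} leaves two matters open. First, it says nothing about categories that are not discrete. Second, it does not say whether $(G,\mu)$ determines $\cC$ in general: the first problem in \cite[\S 1.5]{discrete} asks whether $\cC$ is always the abelian envelope of $\uPerm(G;\mu)$ and, failing that, whether the weak abelian envelope is unique.

The closest later work concerns the second Delannoy category, which comes from a measure on the automorphism group of the ordered line. Coulembier, Harman, and Snowden \cite{CHS} showed that it has no abelian envelope. Coulembier and Snowden \cite{CS} then embedded it in a new pre-Tannakian category, and proved that it has exactly two local abelian envelopes. Only one of those two functors is full, so this does not settle the uniqueness question. We know of no extension of Theorem~\ref{thm:HS} to arbitrary pre-Tannakian categories.

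\subsection{The main theorem}

A weak abelian envelope of $\uPerm(G;\mu)$ is always discrete, so the hypothesis of Theorem~\ref{thm:HS} cannot simply be deleted. We show that it can be deleted once one allows \defn{tensor subcategories}, meaning full subcategories that contain the unit and are closed under sums, tensor products, duals, and subquotients. Let $\fS$ be the infinite symmetric group, and let $\mu_t$ be its measure with parameter $t \in k$.

\begin{theorem} \label{mainthm}
Let $\cT$ be any pre-Tannakian category over $k$.
\begin{enumerate}
\item There is an admissible group $G$, a measure $\mu$, and a weak abelian envelope $\cC$ of $\uPerm(G;\mu)$ that contains $\cT$ as a tensor subcategory.
\item If $\cT$ is finitely generated then one can take $(G,\mu)=(\fS,\mu_t)$, for any given $t \in k$.
\end{enumerate}
\end{theorem}

Thus the pre-Tannakian categories are exactly the tensor subcategories of the discrete ones. For instance, super vector spaces, the representations of any linear algebraic group, and Deligne's category $\uRep(\GL_t)$ can each be found among the subquotients of sums of tensor powers of a single \'etale algebra. This is contrary to the analogy with groups: tensor subcategories correspond to quotient groups, and a quotient of a finite group is finite.

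If $t$ is not a natural number then the Karoubi envelope of $\uPerm(\fS;\mu_t)$ is already a semi-simple pre-Tannakian category. Its functor to $\cC$ is fully faithful, but need not preserve simple objects. One may compare this functor to restriction from a connected reductive group to a parabolic subgroup. We record two consequences of the theorem and its proof.

\begin{corollary} \label{cor:many}
For every $t \in k$, the category $\uPerm(\fS;\mu_t)$ has infinitely many weak abelian envelopes that are pairwise inequivalent as tensor categories.
\end{corollary}

\begin{corollary} \label{cor:nofiber}
There is a discrete pre-Tannakian category that has no tensor functor to a strongly discrete one.
\end{corollary}

\subsection{The oligomorphic fundamental group}

The group $\fS$ in Theorem~\ref{mainthm}(b) need not be the oligomorphic fundamental group of $\cC$. One might therefore still hope that a discrete category is determined by that group and its measure. Our second theorem rules this out, and gives a negative answer to both parts of the problem quoted above.

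\begin{theorem} \label{mainthm2}
For every $n \ge 2$ there are pairwise inequivalent finitely generated discrete pre-Tannakian categories $\cC_0, \ldots, \cC_{n-1}$ with the same oligomorphic fundamental group $G$ and the same measure $\mu$. Moreover, $\cC_0$ is not the abelian envelope of $\uPerm(G;\mu)$.
\end{theorem}

\subsection{The construction}

Etingof and Snowden \cite{ES} observed that, in the Delannoy category, a subalgebra of an \'etale algebra need not be \'etale. We show that such a subalgebra can even have an arbitrary square-zero quotient. We define a diagram category $\cP$ containing morphisms
\begin{displaymath}
A \xleftarrow{\;\iota\;} B \xrightarrow{\;q\;} V,
\end{displaymath}
where $A$ is an \'etale algebra, $B$ is a non-unital commutative algebra, $\iota$ is multiplicative, $q$ kills products, and $V$ generates Deligne's category $\uRep(\bO_s)$. We embed $\cP$ in a pre-Tannakian category in which $\iota$ is injective and $q$ is surjective, so that $V$ is a subquotient of $A$. Since $V$ is a universal object, a base change then replaces it by an object of our choosing.

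The general method for the embedding is not new. It is the monoidal form of Ringel duality due to Flake and Gruber \cite{FG}, which builds on \cite{BS} and on the triangular categories of Sam and Snowden \cite{SS}; see also \cite{CS}. The $t$-structure involved is the one attached to an exceptional collection \cite{BBD, Bez}. We give a direct proof in our setting, since we need some of its by-products. The base change is a variant of de-equivariantization. The new ingredients are the category $\cP$ and its factorization property (Proposition~\ref{prop:factor}).

\subsection{Remaining problems}

\begin{enumerate}
\item Does Theorem~\ref{mainthm}(a) hold in positive characteristic? Our proof uses semi-simplicity for symmetric groups and for $\uRep(\bO_s)$, and we prove nothing in that case.
\item What are the oligomorphic fundamental groups of the categories constructed here? The proof of Theorem~\ref{mainthm2} compares these groups without computing them.
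\item Which pre-Tannakian categories are tensor subcategories of strongly discrete ones?
\end{enumerate}

\subsection{Notation}

The following symbols are used throughout.
\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
\item[$k$] the coefficient field, algebraically closed of characteristic~0
\item[$\bbone$] the tensor unit
\item[$\Gamma(X)$] the space $\Hom(\bbone,X)$
\item[$\Irr(\cC)$] the isomorphism classes of simple objects of $\cC$
\item[$\Pic(\cC)$] the group of isomorphism classes of invertible objects of $\cC$
\item[$\cP_{s,t}$] the diagram category of \S \ref{s:diagram}
\item[$\cU_{s,t}$] its abelian version, constructed in \S \ref{s:abelian}
\end{description}

\section{Tensor categories} \label{s:tensor}

\subsection{Basic definitions}

We use the terminology of \cite[\S 2, \S 4]{discrete}. Tensor categories and tensor functors are $k$-linear and symmetric. A pre-Tannakian category is an essentially small rigid abelian tensor category with $\End(\bbone)=k$ in which objects have finite length and $\Hom$ spaces are finite dimensional. In such a category $\otimes$ is exact, invertible objects are simple, and a tensor product of non-zero objects is non-zero. Exact tensor functors between such categories are faithful. A set of objects \defn{generates} a pre-Tannakian category if every object is a subquotient of a finite sum of tensor products of these objects and their duals.

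A rigid commutative algebra is \defn{\'etale} if its trace pairing is perfect. \'Etale algebras are self-dual, and are preserved by finite products, tensor products, and tensor functors. If $E$ is \'etale then multiplication $E \otimes E \to E$ is the projection onto a direct factor \cite[Proposition~4.6]{discrete}.

The Deligne product $\cC \boxtimes \cT$ of pre-Tannakian categories is pre-Tannakian \cite[\S 5]{Deligne1}. As abelian categories, $\cC$ and $\cT$ are categories of finite dimensional comodules over two coalgebras, and $\cC \boxtimes \cT$ corresponds to the tensor product of these coalgebras \cite[\S 1.9, \S 1.11]{EGNO}. In particular, its simple objects are the external products of simple objects, and each of its objects embeds in some $X \boxtimes Y$.

\subsection{Deligne's categories} \label{ss:deligne}

The category $\uRep(\fS_t)$ is the additive Karoubi envelope of the partition category with parameter $t$ \cite{Deligne3}. It is also the Karoubi envelope of $\uPerm(\fS;\mu_t)$, and its generator is the \'etale algebra attached to the $\fS$-set $\{1,2,\ldots\}$ \cite[\S 14]{repst}.

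The category $\uRep(\bO_s)$ is the additive Karoubi envelope of the Brauer category with parameter $s$. We need two facts about it \cite[\S 9]{Deligne3}. First, if $Y$ is an object of dimension $s$ in a pre-Tannakian category $\cT$, and $Y$ has a perfect symmetric pairing, then there is a tensor functor $\uRep(\bO_s) \to \cT$ taking the generator to $Y$. Second, if $s \notin \bZ$ then $\uRep(\bO_s)$ is a semi-simple pre-Tannakian category; this goes back to Wenzl \cite{Wenzl}.

\subsection{Base change} \label{ss:bc}

Let $\cC$ be a pre-Tannakian category and let $\cS$ be a semi-simple tensor subcategory. For $X \in \cC$, write $X^{\cS}$ for the largest subobject of $X$ that belongs to $\cS$.

\begin{definition}
We say that $\cC$ is \defn{free} over $\cS$, with \defn{basis} $\{L_i\}_{i \in I}$, if one of the $L_i$ is $\bbone$ and the rule $(i,M) \mapsto L_i \otimes M$ defines a bijection $I \times \Irr(\cS) \to \Irr(\cC)$.
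\end{definition}

\begin{proposition} \label{prop:bc}
Suppose that $\cC$ is free over $\cS$ with basis $\{L_i\}_{i \in I}$, and let $F \colon \cS \to \cT$ be a tensor functor to a pre-Tannakian category. There is a pre-Tannakian category $\cC_{\cT}$ containing $\cT$ as a tensor subcategory, and an exact tensor functor $\tilde{F} \colon \cC \to \cC_{\cT}$ extending $F$, such that:
\begin{enumerate}
\item The rule $(i,N) \mapsto \tilde{F}(L_i) \otimes N$ defines a bijection $I \times \Irr(\cT) \to \Irr(\cC_{\cT})$.
\item Every object of $\cC_{\cT}$ is a subquotient of $\tilde{F}(X) \otimes Y$ for some $X \in \cC$ and $Y \in \cT$.
\item The map $\Gamma(F(X^{\cS})) \to \Gamma(\tilde{F}(X))$ is an isomorphism for all $X \in \cC$.
\item If $\bbone$ is the only invertible object in the basis then $\Pic(\cC_{\cT})=\Pic(\cT)$.
\end{enumerate}
\end{proposition}

We first give the construction. The tensor functor $\Theta \colon \cS \boxtimes \cT \to \cT$ taking $M \boxtimes N$ to $F(M) \otimes N$ has a right adjoint on ind-completions, namely
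\begin{displaymath}
\Theta_*(N)=\bigoplus_{M \in \Irr(\cS)} M \boxtimes (F(M)^{\vee} \otimes N).
\end{displaymath}
Put $R=\Theta_*(\bbone)$, a commutative algebra. The functor $\Theta_*$ is faithful, exact, and cocontinuous, and it satisfies the projection formula because $\cS \boxtimes \cT$ is rigid. By the Barr--Beck theorem, it is a tensor equivalence from $\Ind(\cT)$ to the category of $R$-modules in $\Ind(\cS \boxtimes \cT)$, under which $\Theta$ becomes $R \otimes -$.

Let $\cM$ be the category of $R$-modules in $\Ind(\cC \boxtimes \cT)$. This is a Grothendieck abelian category with a cocontinuous tensor product, and it contains $\Ind(\cT)$. Call the modules $R \otimes Z$ with $Z \in \cC \boxtimes \cT$ \defn{induced}. They are rigid, and form a family of generators for $\cM$. Put $\tilde{F}(X)=R \otimes (X \boxtimes \bbone)$, and let $\cC_{\cT}$ be the category of finite length objects in $\cM$.

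\begin{lemma} \label{lem:bc-1}
The subcategory $\cT \subset \cM$ is closed under subquotients, induced modules have finite length, and Proposition~\ref{prop:bc}(a) holds.
\end{lemma}

\begin{proof}
The exact functor $L_i \otimes - \colon \Ind(\cS \boxtimes \cT) \to \Ind(\cC \boxtimes \cT)$ takes $\bigoplus_M M \boxtimes N_M$ to $\bigoplus_M (L_i \otimes M) \boxtimes N_M$. The objects $L_i \otimes M$ are simple and distinct. Hence this functor is fully faithful, its image is closed under subobjects, and there are no non-zero maps between the images for different $i$. Since the functor is faithful and exact, and commutes with $R \otimes -$, it reflects the conditions of being an $R$-linear map and of being an $R$-submodule. The same three statements therefore hold for $\tilde{F}(L_i) \otimes - \colon \Ind(\cT) \to \cM$.

Taking $L_i=\bbone$ gives the first assertion. We also see that the objects $\tilde{F}(L_i) \otimes N$, for $N \in \Irr(\cT)$, are simple and distinct, with endomorphism ring $k$. An induced module has a finite filtration with quotients of the form
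\begin{displaymath}
R \otimes ((L_i \otimes M) \boxtimes N) \cong \tilde{F}(L_i) \otimes (F(M) \otimes N).
\end{displaymath}
It thus has finite length, and its composition factors are among the simple objects just listed. Every simple module is a quotient of an induced one, so the list is complete.
\end{proof}

\begin{lemma} \label{lem:bc-2}
Every object of $\cC_{\cT}$ has a dual in $\cC_{\cT}$.
\end{lemma}

\begin{proof}
The simple objects are induced, so the claim holds for them. Suppose that $0 \to X' \to X \to X'' \to 0$ is exact and that the claim holds for $X'$ and $X''$. Write $\uHom$ for the internal $\Hom$ of $\cM$. Since $\cM$ has a family of flat generators, $\uHom(-,J)$ is exact when $J$ is injective. Apply this to an injective resolution of a module $Y$. As $\uHom(X'',-)$ is exact, the resulting long exact sequence shows that
\begin{displaymath}
0 \to \uHom(X'',Y) \to \uHom(X,Y) \to \uHom(X',Y) \to 0
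\end{displaymath}
is exact. The natural map $\uHom(-,R) \otimes_R Y \to \uHom(-,Y)$ is an isomorphism on $X'$ and $X''$, and hence on $X$ by the snake lemma. As $Y$ is arbitrary, $X$ is rigid with dual $\uHom(X,R)$. This dual has finite length by the above sequence with $Y=R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bc}]
By Lemma~\ref{lem:bc-1}, the objects of $\cC_{\cT}$ are exactly the quotients of induced modules. Thus $\cC_{\cT}$ is closed under tensor products, and (b) holds. Its simple objects have endomorphism ring $k$, so its $\Hom$ spaces are finite dimensional. With Lemma~\ref{lem:bc-2}, this shows that $\cC_{\cT}$ is pre-Tannakian. The formula for $R$ gives
\begin{displaymath}
\Gamma(\tilde{F}(X))=\bigoplus_{M \in \Irr(\cS)} \Hom_{\cC}(M^{\vee},X) \otimes \Gamma(F(M)^{\vee}).
\end{displaymath}
The right side is unchanged when $X$ is replaced by $X^{\cS}$, which proves (c). Finally, if $\tilde{F}(L_i) \otimes N$ is invertible then so are both factors. The evaluation map of $L_i$ then becomes an isomorphism under the faithful exact functor $\tilde{F}$, and so $L_i$ is invertible. Thus (d) follows from (a).
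\end{proof}

\section{A diagram category} \label{s:diagram}

\subsection{Blocks and networks}

Fix $s,t \in k$. We use four \defn{colors} $\sa$, $\sbb$, $\scc$, $\sv$, with the involution $*$ that switches $\sbb$ and $\scc$ and fixes $\sa$ and $\sv$. They will stand for the objects $A$, $B$, $B^{\vee}$, $V$. A \defn{word} is a finite set whose elements, called \defn{legs}, are colored. We write words as commutative monomials, and let $x^*$ be the result of applying $*$ to each leg of $x$.

\begin{definition}
A \defn{block} is a word of one of the following three types:
\begin{displaymath}
\text{(I)}\ \ \scc\sbb^n \ (n \ge 1), \qquad
\text{(II)}\ \ \sa^m\sbb^n \ (m \ge 1,\ n \ge 0), \qquad
\text{(III)}\ \ \sv\sv,\ \sv\sbb,\ \sbb\sbb.
\end{displaymath}
The blocks $\scc\sbb$, $\sa\sa$, and $\sv\sv$ are called \defn{wires}.
\end{definition}

One should read a block as a multilinear form. In type~I, one multiplies in $B$ and pairs with $B^{\vee}$. In type~II, one multiplies in $A$ and takes the trace. In type~III, one maps to $V$ and applies its pairing.

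A \defn{network} is a finite disjoint union of blocks together with a set of disjoint pairs of legs, called \defn{edges}, each having colors of the form $e,e^*$. A leg is \defn{free} if it is in no edge. We regard a network as a graph whose vertices are its blocks; loops and multiple edges are allowed.

Consider a connected network in which some block is not of type~I. The color $\scc$ occurs once in each block of type~I and in no other block. By induction on $d \ge 1$, a type~I block at distance $d$ from the blocks of other types has its $\scc$-leg joined to a block at distance $d-1$. So the type~I blocks form trees attached to $\sbb$-legs of the other blocks, and no $\scc$-leg is free. The other blocks are connected to each other by edges of color $\sa$ or $\sv$, so they all have the same type, II or~III. We call this the \defn{type} of the network. A connected network all of whose blocks have type~I is said to have type~I.

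\begin{definition}
Let $N$ be a connected network, and let $z$ be its word of free legs. If $z$ is a block of the same type as $N$, the \defn{value} of $N$ is the block $z$. If $z$ is empty and $N$ has type~II (resp.\ III), the value is the scalar $t$ (resp.\ $s$). In all other cases we call $N$ \defn{null}, and its value is~0.
\end{definition}

\begin{lemma} \label{lem:null}
A connected network that contains a null connected subnetwork is null.
\end{lemma}

\begin{proof}
We claim that a connected network $N$ is null exactly in the following cases:
\begin{enumerate}[(i)]
\item $N$ has type~I and no free $\scc$-leg.
\item $N$ has type~II, it has a free leg, and all its free legs have color $\sbb$.
\item $N$ has type~III and contains a type~I block that is not a wire.
\end{enumerate}
A type~I network with $m$ blocks has at least $m-1$ edges, each using one $\sbb$-leg and one $\scc$-leg. It thus has at most one free $\scc$-leg, and if it has one then it also has a free $\sbb$-leg. This gives (i). In type~II, all free legs have color $\sa$ or $\sbb$, which gives (ii). In type~III, the blocks of type~III form a cycle or a path. A cycle has no free legs and no trees attached. For a path, the free legs have color $\sbb$ or $\sv$, and there are $2+\sum (n-1)$ of them, the sum being over the blocks $\scc\sbb^n$ of $N$. This gives (iii).

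Condition (iii) clearly passes to larger connected networks. In cases (i) and (ii), all free legs have color $\sbb$. The only way to add an edge is then to attach a new type~I block by its $\scc$-leg, and doing so preserves (i) and (ii).
\end{proof}

\subsection{The category}

A \defn{diagram} from a word $x$ to a word $y$ is a partition of $x \amalg y^*$ into blocks. Let $\Hom(x,y)$ be the vector space with these diagrams as a basis. To compose diagrams $x \to y$ and $y \to z$, form a network by joining each leg of $y^*$ to the corresponding leg of $y$, and replace each connected component by its value. The result is a scalar multiple of a diagram $x \to z$, or zero.

Composition is associative. Indeed, if a connected subnetwork has a block as its value, then replacing it by that block changes neither the type nor the free legs of the component containing it. Together with Lemma~\ref{lem:null}, this shows that both ways of composing three diagrams agree with evaluating the whole network at once.

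Attaching a wire to a block does not change the block. Hence the diagrams made of wires provide identity maps, a symmetric monoidal structure with $x \otimes y=x \amalg y$, and a duality between $x$ and $x^*$. We define $\cP=\cP_{s,t}$ to be the additive Karoubi envelope of this category. It is a rigid tensor category with finite dimensional $\Hom$ spaces and $\End(\bbone)=k$.

Let $A$, $B$, and $V$ be the objects given by the one-letter words $\sa$, $\sbb$, and $\sv$. Let $\iota \colon B \to A$ and $q \colon B \to V$ be the diagrams with a single block. The full subcategory on the words $\sa^n$ is the partition category, and the one on the words $\sv^n$ is the Brauer category. Thus $\uRep(\fS_t)$ and $\uRep(\bO_s)$ are full subcategories of $\cP$, with generators $A$ and $V$. Since no block contains both $\sa$ and $\sv$, we have:

\begin{lemma} \label{lem:VA}
Every diagram $V^{\otimes m} \to A^{\otimes n}$ factors through $\bbone$.
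\end{lemma}

\subsection{Downward diagrams}

For a non-empty word $x$, define a set of colors $\Out(x)$ by the following table. For words not listed, $\Out(x)$ is empty.
\begin{displaymath}
\begin{array}{c|c|c|c|c|c}
x & \sv & \sbb & \sbb^n \ (n \ge 2) & \scc\sbb^n \ (n \ge 0) & \sa^m\sbb^n \ (m \ge 1,\ n \ge 0) \\ \hline
\Out(x) & \{\sv\} & \{\sbb,\sv\} & \{\sbb\} & \{\scc\} & \{\sa,\scc\}
\end{array}
\end{displaymath}
If $e \in \Out(x)$ then $x \amalg e^*$ is a block. A diagram $x \to y$ is \defn{downward} if each of its blocks either lies in $x$ or has the form $x_0 \amalg e^*$, where $x_0 \subset x$ is non-empty and $e$ is a single leg of $y$ with color in $\Out(x_0)$. Let $D(x,y)$ be the span of the downward diagrams. Define the \defn{weight} $w(x)$ of a word additively, with
\begin{displaymath}
w(\sv)=1, \qquad w(\sbb)=w(\scc)=2, \qquad w(\sa)=3.
\end{displaymath}
Let $\Aut(x)$ be the group of color-preserving permutations of $x$.

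\begin{lemma} \label{lem:down}
The spaces $D(x,y)$ are closed under composition and tensor product. A downward diagram $x \to y$ is either a color-preserving bijection, or satisfies $w(y)<w(x)$. Every diagram with empty target is downward.
\end{lemma}

\begin{proof}
Consider a composite of downward diagrams $x \to y \to z$. Each component of the network has a free leg in $x$ and at most one in $z$. If it has a leg $e$ in $z$, it consists of a block $e_1 \cdots e_r \amalg e^*$ with $e \in \Out(e_1 \cdots e_r)$ and blocks $x_i \amalg e_i^*$ with $e_i \in \Out(x_i)$. The table shows that $e \in \Out(x_1 \amalg \cdots \amalg x_r)$, except when $e=\sv$, $r=1$, and $x_1=\sbb^n$ with $n \ge 2$. In that case the component is null. This proves closure under composition. For the second statement, observe that $e \in \Out(x_0)$ implies $w(e)<w(x_0)$ unless $x_0=e$. The rest is clear.
\end{proof}

\subsection{Factorization}

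A diagram $x \amalg y \to z$ is \defn{connecting} if each of its blocks is one of the following:
\begin{itemize}
\item a wire joining a leg of $x$ or $y$ to a leg of $z$;
\item a wire joining a leg of $x$ to a leg of $y$;
\item a block with one leg in each of $x$, $y$, and $z$, whose colors in these three words form one of the triples
\begin{equation} \label{eq:triples}
(\sbb,\sbb;\sbb), \quad (\sa,\sa;\sa), \quad (\sa,\sbb;\sa), \quad (\sbb,\sa;\sa), \quad (\sa,\sa;\scc), \quad (\scc,\sbb;\scc), \quad (\sbb,\scc;\scc).
\end{equation}
\end{itemize}
Such diagrams are downward. Let $\Con(x,y;z)$ be their span. The following proposition is the key property of $\cP$.

\begin{proposition} \label{prop:factor}
For all words $x$, $y$, and $z$, composition gives an isomorphism
\begin{displaymath}
\bigoplus_{x',y'} \Con(x',y';z) \otimes_{k[\Aut(x') \times \Aut(y')]} \big( D(x,x') \otimes D(y,y') \big) \longrightarrow D(x \amalg y,z),
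\end{displaymath}
where $x'$ and $y'$ run over the isomorphism classes of words.
\end{proposition}

\begin{proof}
Let $x_0$ and $y_0$ be non-empty words. We make two claims.
\begin{enumerate}[(1)]
\item The number of colors $e$ with $e \in \Out(x_0)$ and $e^* \in \Out(y_0)$ is~1 if $x_0 \amalg y_0$ is a block, and~0 otherwise.
\item Fix a color $e''$. The number of triples $(e,e';e'')$ in \eqref{eq:triples} with $e \in \Out(x_0)$ and $e' \in \Out(y_0)$ is~1 if $e'' \in \Out(x_0 \amalg y_0)$, and~0 otherwise.
\end{enumerate}
Up to switching $x_0$ and $y_0$, the following table lists all solutions. Exponents in different columns are independent, and $m \ge 1$.
\begin{displaymath}
\begin{array}{c|c|c|c}
x_0 & y_0 & \text{$e$ in (1)} & \text{triples in (2)} \\ \hline
\sa^m\sbb^n & \sa^m\sbb^n & \sa & (\sa,\sa;\sa),\ (\sa,\sa;\scc) \\
\sa^m\sbb^n & \sbb^m & \scc & (\sa,\sbb;\sa),\ (\scc,\sbb;\scc) \\
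\scc\sbb^n & \sbb^m & \scc & (\scc,\sbb;\scc) \\
\sbb^{m+1} & \sbb^m & \text{none} & (\sbb,\sbb;\sbb) \\
\sbb & \sbb & \sv & (\sbb,\sbb;\sbb) \\
\sv & \text{$\sbb$ or $\sv$} & \sv & \text{none}
\end{array}
\end{displaymath}
For the pairs not listed, $x_0 \amalg y_0$ is not a block and $\Out(x_0 \amalg y_0)$ is empty. Both claims follow. Moreover, none of the networks arising from these solutions is null: those of type~I have a free $\scc$-leg, those of type~II have a free $\sa$-leg, and those of type~III contain no block of type~I.

It follows that if $f \colon x \to x'$ and $g \colon y \to y'$ are downward diagrams and $p \colon x' \amalg y' \to z$ is connecting, then $p \circ (f \otimes g)$ is a single downward diagram. Conversely, take a downward diagram $x \amalg y \to z$. Each of its blocks meets $x$ or $y$. A block that misses $y$ can only arise from the same block in $f$, followed by a wire if it meets $z$. The same holds for blocks that miss $x$. A block that meets $x$ in $x_0 \ne \varnothing$ and $y$ in $y_0 \ne \varnothing$ arises in exactly one way, by (1) if it misses $z$ and by (2) otherwise. Thus the diagram comes from a triple $(p,f,g)$ that is unique up to relabeling the legs of $x'$ and $y'$. So the map in question takes a basis bijectively to a basis.
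\end{proof}

\section{The abelian category} \label{s:abelian}

\subsection{The main result}

The goal of \S \ref{s:abelian} is the following theorem.

\begin{theorem} \label{thm:U}
There is a pre-Tannakian category $\cU=\cU_{s,t}$ with a fully faithful tensor functor $\cP \to \cU$ such that:
\begin{enumerate}
\item The map $\iota \colon B \to A$ is injective in $\cU$, and $q \colon B \to V$ is surjective.
\item The object $A$ generates $\cU$.
\item The group $\Pic(\cU)$ is trivial.
\item If $s \notin \bZ$ then $\uRep(\bO_s)$ is a tensor subcategory of $\cU$, and $\cU$ is free over it.
\end{enumerate}
\end{theorem}

We will find $\cU$ inside the bounded homotopy category $K^b(\cP)$. This is a rigid tensor category, whose tensor product and duality preserve distinguished triangles.

\subsection{Standard complexes}

Let $\Lambda$ be the set of pairs $\lambda=(x,\rho)$, where $x$ is a word and $\rho$ is an irreducible representation of $\Aut(x)$, up to isomorphism. Put $w(\lambda)=w(x)$ and $\lambda^*=(x^*,\rho)$. There are finitely many $\lambda$ of each weight. Let $X_{\lambda}$ be the summand of $x$ cut out by a primitive idempotent for $\rho$. Since $\Aut(x)$ is a product of symmetric groups, $\rho$ is self-dual, and so $X_{\lambda}^{\vee} \cong X_{\lambda^*}$. Note that $X_{\lambda} \otimes X_{\nu}$ is a non-empty sum of objects $X_{\kappa}$ with $w(\kappa)=w(\lambda)+w(\nu)$.

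Let $\cD$ be the additive Karoubi envelope of the category of words with morphism spaces $D(x,y)$. It has a tensor functor to $\cP$. By Lemma~\ref{lem:down}, we have $\End_{\cD}(X_{\lambda})=k$, and $\Hom_{\cD}(X_{\lambda},X_{\nu})=0$ if $\nu \ne \lambda$ and $w(\nu) \ge w(\lambda)$. Every object of $\cD$ is a sum of $X_{\lambda}$'s.

A \defn{$\cD$-module} is a $k$-linear functor from $\cD$ to vector spaces. Put $h(X)=\Hom_{\cD}(X,-)$. The module $h(X_{\lambda})$ is projective and has finite length. It has a simple quotient $S_{\lambda}$, whose value is $\rho$ on $x$ and zero on all other words, and its remaining composition factors have smaller weight. By induction on weight, the minimal projective resolution of $S_{\lambda}$ is finite. By Yoneda's lemma, this resolution is obtained by applying $h$ to a bounded complex
\begin{displaymath}
\Delta_{\lambda}=[X_{\lambda} \to Y^1 \to Y^2 \to \cdots]
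\end{displaymath}
in $\cD$, where $X_{\lambda}$ is in degree~0 and each $Y^i$ is a sum of $X_{\nu}$'s with $w(\nu)<w(\lambda)$. It also follows that $h$ is an anti-equivalence from $K^b(\cD)$ to the bounded derived category of finite length $\cD$-modules.

Call $X \in K^b(\cD)$ \defn{pure} if $h(X)$ has homology only in degree~0, and write $h_0(X)$ for this homology. Objects of $\cD$ are pure. A pure complex $X$ is an iterated extension of $\Delta_{\lambda}$'s, one for each composition factor $S_{\lambda}$ of $h_0(X)$.

\begin{lemma} \label{lem:pure}
If $X$ and $Y$ are pure then so is $X \otimes Y$. For each word $z$ there is an $\Aut(z)$-equivariant isomorphism
\begin{displaymath}
h_0(X \otimes Y)(z) \cong \bigoplus_{x',y'} \Con(x',y';z) \otimes_{k[\Aut(x') \times \Aut(y')]} \big( h_0(X)(x') \otimes h_0(Y)(y') \big).
\end{displaymath}
\end{lemma}

\begin{proof}
The isomorphism in Proposition~\ref{prop:factor} is given by composition, so it is natural for downward maps in $x$ and $y$, and is $\Aut(z)$-equivariant. It therefore extends to complexes in $\cD$. Now use the K\"unneth formula and the semi-simplicity of $k[\Aut(x') \times \Aut(y')]$.
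\end{proof}

Let $\cK$ be the strictly full triangulated subcategory of $K^b(\cP)$ generated by the $X_{\lambda}$. It is closed under tensor products and duals. From now on we view $\Delta_{\lambda}$ in $\cK$, and we put $\nabla_{\lambda}=(\Delta_{\lambda^*})^{\vee}$. We write $\Hom^{\bullet}(X,Y)$ for the graded vector space $\bigoplus_i \Hom_{\cK}(X,Y[i])$.

\begin{lemma} \label{lem:orth}
The space $\Hom^{\bullet}(\Delta_{\lambda},\nabla_{\nu})$ is $k$, in degree~0, if $\lambda=\nu$, and vanishes otherwise.
\end{lemma}

\begin{proof}
This space is $\Hom^{\bullet}(\Delta_{\lambda} \otimes \Delta_{\nu^*},\bbone)$. All diagrams with empty target are downward, so it is the homology of $h(\Delta_{\lambda} \otimes \Delta_{\nu^*})(\varnothing)$, which Lemma~\ref{lem:pure} computes. The space $\Con(x',y';\varnothing)$ has as a basis the color-preserving bijections $(x')^* \to y'$. Write $\lambda=(x,\rho)$ and $\nu=(y,\sigma)$. We obtain zero unless $x \cong y$, in which case we obtain the $\Aut(x)$-coinvariants of $\rho \otimes \sigma$. Schur's lemma finishes the proof.
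\end{proof}

\subsection{The $t$-structure} \label{ss:t}

Identify $\Lambda$ with $\{1,2,\ldots\}$ in such a way that the weight is weakly increasing. Let $\cK_n$ be the triangulated subcategory generated by $X_1, \ldots, X_n$. There are natural maps $\Delta_n \to X_n \to \nabla_n$, whose composite we denote by $\phi_n$. The cones of these three maps are built from $X_{\nu}$'s of weight less than $w(n)$, and so lie in $\cK_{n-1}$. Thus $\cK_n$ is generated by $\Delta_1, \ldots, \Delta_n$, and also by $\nabla_1, \ldots, \nabla_n$. Lemma~\ref{lem:orth} now gives
\begin{displaymath}
\Hom^{\bullet}(\Delta_n,\cK_{n-1})=0, \qquad \Hom^{\bullet}(\cK_{n-1},\nabla_n)=0.
\end{displaymath}
Consequently, $\phi_n$ induces an isomorphism $\Hom^{\bullet}(\Delta_n,\Delta_n) \to \Hom^{\bullet}(\Delta_n,\nabla_n)=k$. In particular, $\phi_n \ne 0$.

For $X \in \cK_n$, put $j_n(X)=\Hom^{\bullet}(\Delta_n,X)$. We need two properties of this functor.
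\begin{enumerate}[(i)]
\item We have $j_n(X)=0$ if and only if $X \in \cK_{n-1}$. Indeed, the exceptional object $\Delta_n$ and the subcategory $\cK_{n-1}$ give a semi-orthogonal decomposition of $\cK_n$, so the cone of $j_n(X) \otimes \Delta_n \to X$ lies in $\cK_{n-1}$.
\item Composition is a perfect pairing between $j_n(X)$ and $\Hom^{\bullet}(X,\nabla_n)$. By the five lemma it suffices to check this for $X=\Delta_n$ and for $X \in \cK_{n-1}$, where it is clear.
\end{enumerate}

Let $\cK^{\le 0}$ be the closure under extensions of the objects $\Delta_{\lambda}[i]$ with $i \ge 0$, and let $\cK^{\ge 0}$ be that of the objects $\nabla_{\lambda}[i]$ with $i \le 0$. Put $\cK^{\ge 1}=\cK^{\ge 0}[-1]$.

\begin{lemma}
The pair $(\cK^{\le 0},\cK^{\ge 0})$ is a $t$-structure on $\cK$, and its truncation functors preserve each $\cK_n$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:orth} gives $\Hom(\cK^{\le 0},\cK^{\ge 1})=0$. We show by induction on $n$ that each $X \in \cK_n$ lies in a distinguished triangle $X' \to X \to X''$ in $\cK_n$ with $X' \in \cK^{\le 0}$ and $X'' \in \cK^{\ge 1}$. Decompose $j_n(X)=M^{\le 0} \oplus M^{\ge 1}$ by degree. Let $Y$ be the cone of $M^{\le 0} \otimes \Delta_n \to X$, so that $j_n(Y)=M^{\ge 1}$. By (ii), there is a map $Y \to M^{\ge 1} \otimes \nabla_n$ that becomes an isomorphism under $j_n$. Its fiber $Z$ lies in $\cK_{n-1}$ by (i), and so has a triangle $Z' \to Z \to Z''$ of the required kind. Thus $X$ is an iterated extension of
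\begin{displaymath}
M^{\le 0} \otimes \Delta_n, \quad Z', \quad Z'', \quad M^{\ge 1} \otimes \nabla_n,
\end{displaymath}
in this order. The first two belong to $\cK^{\le 0}$ and the last two to $\cK^{\ge 1}$. The octahedral axiom now gives the desired triangle.
\end{proof}

Let $\cU$ be the heart of this $t$-structure. It is an abelian category \cite[\S 1.3]{BBD}, and $\cU \cap \cK_n$ is closed under kernels and cokernels in it.

\begin{lemma} \label{lem:heart}
The category $\cU$ is closed under tensor products and duals. It contains $\cP$ and all $\Delta_{\lambda}$ and $\nabla_{\lambda}$. Each of its objects is a subquotient of an object of $\cP$.
\end{lemma}

\begin{proof}
Pure complexes lie in $\cK^{\le 0}$, so Lemma~\ref{lem:pure} shows that $\cK^{\le 0}$ is closed under tensor products. Duality switches $\cK^{\le 0}$ and $\cK^{\ge 0}$, so $\cK^{\ge 0}$ is closed under tensor products too. This proves the first statement. A word and its dual are both pure, so every word lies in $\cU$. Since idempotents split in $\cU$, it contains $\cP$. The complex $\Delta_{\lambda}$ lies in $\cK^{\ge 0}$, as its terms are in $\cU$ and in degrees $\ge 0$. So $\Delta_{\lambda} \in \cU$, and dually $\nabla_{\lambda} \in \cU$.

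Finally, let $X \in \cU$, and let $X^+=[X^0 \to X^1 \to \cdots]$ be the subcomplex of $X$ in degrees $\ge 0$. The cone of $X^+ \to X$ lies in $\cK^{\le 0}[1]$, and the fiber of $X^+ \to X^0$ lies in $\cK^{\ge 1}$. Taking cohomology for the $t$-structure, we see that $H^0(X^+)$ surjects onto $X$ and injects into $X^0$.
\end{proof}

Let $L_{\lambda}$ be the image of $\phi_{\lambda} \colon \Delta_{\lambda} \to \nabla_{\lambda}$ in $\cU$. Note that $L_{\lambda}^{\vee} \cong L_{\lambda^*}$, and that $L_{\lambda}=\bbone$ when $\lambda$ has weight~0.

\begin{lemma} \label{lem:simple}
The category $\cU$ is pre-Tannakian, and $\lambda \mapsto L_{\lambda}$ is a bijection $\Lambda \to \Irr(\cU)$. The composition factors of $X_{\lambda}$ are $L_{\lambda}$, once, and objects $L_{\nu}$ with $w(\nu)<w(\lambda)$.
\end{lemma}

\begin{proof}
If $X \in \cU \cap \cK_n$ then $j_n(X)$ and $\Hom^{\bullet}(X,\nabla_n)$ vanish in negative degrees. By (ii), $j_n(X)$ is concentrated in degree~0. Thus $j_n$ is exact on $\cU \cap \cK_n$. Taking $n$ minimal and using (i), we also see that every non-zero object of $\cU$ receives a non-zero map from some $\Delta_n$. By Lemma~\ref{lem:orth}, every non-zero subobject of $\nabla_{\lambda}$ therefore contains $L_{\lambda}$, and so $L_{\lambda}$ is simple. Since $L_n \in \cK_n$ and $j_n(L_n) \ne 0$, the $L_n$ are distinct.

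Let $X \in \cU \cap \cK_n$ and put $M=j_n(X)$. By (ii), there are maps
\begin{displaymath}
M \otimes \Delta_n \to X \to M \otimes \nabla_n
\end{displaymath}
with composite $\id \otimes \phi_n$, and both become isomorphisms under $j_n$. The image $X'$ of the first surjects onto $M \otimes L_n$. The kernel of this surjection and the quotient $X/X'$ are killed by $j_n$, and so lie in $\cK_{n-1}$. By induction, $X$ has finite length, with composition factors among $L_1, \ldots, L_n$. This proves the first statement, as $\Hom$ spaces in $\cK$ are finite dimensional. The second follows because the cones of $\Delta_{\lambda} \to X_{\lambda}$ and $\phi_{\lambda}$ lie in $\cK_m$, where $m$ is the number of elements of $\Lambda$ of weight less than $w(\lambda)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:U}}

It remains to verify the four listed properties.

(a) Let $f \colon X \to Y$ be a morphism in $\cD$ such that $h(f) \colon h(Y) \to h(X)$ is injective. The complex $[X \to Y]$, in degrees~0 and~1, is pure, and so lies in $\cK^{\le 0}$. Its $H^1$, which is the cokernel of $f$ in $\cU$, thus vanishes. Now, $q \colon \sbb \to \sv$ and $\iota^{\vee} \colon \sa \to \scc$ are downward diagrams. The only downward diagram out of $\sv$ or $\scc$ is the identity, so $h(\sv)$ and $h(\scc)$ are simple. Hence the non-zero maps $h(q)$ and $h(\iota^{\vee})$ are injective. Thus $q$ and $\iota^{\vee}$ are surjective in $\cU$, and $\iota$ is injective.

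(b) By (a), the objects $B$, $B^{\vee}$, and $V$ are subquotients of $A$. Now apply Lemma~\ref{lem:heart}.

(c) As $L_{\kappa} \otimes L_{\nu}$ is a subquotient of $X_{\kappa} \otimes X_{\nu}$, its composition factors have weight at most $w(\kappa)+w(\nu)$. The object $X_{\lambda} \otimes X_{\lambda^*}$ has a composition factor of weight $2w(\lambda)$. By Lemma~\ref{lem:simple}, that factor must occur in $L_{\lambda} \otimes L_{\lambda^*}$. If $L_{\lambda}$ is invertible then this product is $\bbone$, and so $w(\lambda)=0$.

(d) Put $\cS=\uRep(\bO_s)$. Separating the legs of color $\sv$ from the others gives $\Lambda=\Lambda' \times \Lambda''$, where words in $\Lambda'$ avoid $\sv$ and words in $\Lambda''$ use only $\sv$.

Let $\alpha \in \Lambda''$. A downward diagram out of a power of $\sv$ ends at a power of $\sv$, so $\Delta_{\alpha}$ is a complex in $\cS$. Since $\cS$ is semi-simple, $\Delta_{\alpha}$ is isomorphic to a sum of shifts of objects of $\cS$. It lies in $\cU$ and has endomorphism ring $k$, so it is a simple object of $\cS$. The same holds for $\nabla_{\alpha}$ by duality. Thus $\phi_{\alpha}$ is an isomorphism, and $L_{\alpha}=\Delta_{\alpha}$ is a simple object of $\cS$. Conversely, the pure object $V^{\otimes m}$ is an iterated extension of such $\Delta_{\alpha}$. Hence every simple object of $\cS$ receives a non-zero map from some $L_{\alpha}$, and is isomorphic to it. So $\cS$ consists of the sums of the $L_{\alpha}$, and is a tensor subcategory of $\cU$.

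Now let $\lambda \in \Lambda'$. If $x$ avoids $\sv$ and $y$ uses only $\sv$, then the connecting diagrams $x \amalg y \to z$ are just the color-preserving bijections. Lemma~\ref{lem:pure} gives $h_0(\Delta_{\lambda} \otimes \Delta_{\alpha}) \cong S_{(\lambda,\alpha)}$. Thus $\Delta_{\lambda} \otimes \Delta_{\alpha} \cong \Delta_{(\lambda,\alpha)}$, and dually $\nabla_{\lambda} \otimes \nabla_{\alpha} \cong \nabla_{(\lambda,\alpha)}$. The map $\phi_{\lambda} \otimes \phi_{\alpha}$ between these objects has image $L_{\lambda} \otimes L_{\alpha} \ne 0$, and is a multiple of $\phi_{(\lambda,\alpha)}$ by Lemma~\ref{lem:orth}. Hence $L_{\lambda} \otimes L_{\alpha} \cong L_{(\lambda,\alpha)}$, and $\{L_{\lambda}\}_{\lambda \in \Lambda'}$ is a basis of $\cU$ over $\cS$. \qed

\section{The main theorem} \label{s:main}

\subsection{Adjoining an \'etale algebra}

We now combine Theorem~\ref{thm:U} with base change.

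\begin{proposition} \label{prop:adjoin}
Let $\cT$ be a pre-Tannakian category, let $Y \in \cT$ have a perfect symmetric pairing and dimension $s \notin \bZ$, and let $t \in k$. There is a pre-Tannakian category $\cT'$ containing $\cT$ as a tensor subcategory, and a fully faithful tensor functor $\uRep(\fS_t) \to \cT'$, such that the image $A'$ of the generator has $Y$ as a subquotient. Moreover, $\cT'$ is generated by $\cT$ and $A'$, and $\Pic(\cT')=\Pic(\cT)$.
\end{proposition}

\begin{proof}
Put $\cS=\uRep(\bO_s)$, and let $F \colon \cS \to \cT$ take $V$ to $Y$. By Theorem~\ref{thm:U}(d), we can apply Proposition~\ref{prop:bc} to $\cU_{s,t}$. Let $\tilde{F} \colon \cU_{s,t} \to \cT'$ be the resulting functor, and put $A'=\tilde{F}(A)$. Since $\tilde{F}$ is exact, Theorem~\ref{thm:U}(a) shows that $Y$ is a subquotient of $A'$. The final sentence follows from Theorem~\ref{thm:U}(b,c) and Proposition~\ref{prop:bc}(b,d).

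It remains to show that $\tilde{F}$ is fully faithful on $\uRep(\fS_t)$. By rigidity, it suffices to show that $\Gamma(X) \to \Gamma(\tilde{F}(X))$ is an isomorphism for $X=A^{\otimes n}$. The subobject $X^{\cS}$ is the sum of the images of all maps $V^{\otimes m} \to X$. By Lemma~\ref{lem:VA}, it is $\Gamma(X) \otimes \bbone$. The claim now follows from Proposition~\ref{prop:bc}(c).
\end{proof}

\subsection{Proof of Theorem~\ref{mainthm}} \label{ss:mainpf}

Put $\cT_0=\cT \boxtimes \uRep(\bO_{1/2})$, and let $W$ be the generator of the second factor. Then $\cT$ is a tensor subcategory of $\cT_0$. For $Z \in \cT$, put
\begin{displaymath}
Y(Z)=Z \oplus Z^{\vee} \oplus W^{\oplus m},
\end{displaymath}
where $m \in \{1,2\}$ is chosen so that the dimension $2\dim(Z)+m/2$ is not an integer. This object has a perfect symmetric pairing.

We first prove (b). If $Z$ generates $\cT$ then $Y(Z)$ generates $\cT_0$. Let $\cC$ be the category obtained by applying Proposition~\ref{prop:adjoin} to $\cT_0$ and $Y(Z)$. Since $Y(Z)$ is a subquotient of $A'$, the object $A'$ generates $\cC$ by itself. The functor $\uPerm(\fS;\mu_t) \to \uRep(\fS_t) \to \cC$ is fully faithful, and its image contains all sums of tensor powers of $A'$. It is therefore a weak abelian envelope.

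We now prove (a). Choose representatives $(Z_{\alpha})_{\alpha<\kappa}$ for the isomorphism classes of $\cT$, indexed by an ordinal $\kappa$. We define a chain $(\cT_{\alpha})_{\alpha \le \kappa}$ of pre-Tannakian categories, each a tensor subcategory of the later ones. Let $\cT_{\alpha+1}$ be obtained by applying Proposition~\ref{prop:adjoin} to $\cT_{\alpha}$ and $Y(Z_{\alpha})$, with any $t$, and let $A_{\alpha}$ be the \'etale algebra so adjoined. At a limit ordinal, take the union. This is again pre-Tannakian, since subobjects and $\Hom$ spaces do not change along the chain.

The category $\cC=\cT_{\kappa}$ is generated by $\cT_0$ and the $A_{\alpha}$. As $W$ and $Z_{\alpha}$ are subquotients of $A_{\alpha}$, it is generated by the $A_{\alpha}$ alone, and so it is discrete. By Theorem~\ref{thm:HS}, it is a weak abelian envelope of some $\uPerm(G;\mu)$. \qed

\subsection{The corollaries}

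\begin{proof}[Proof of Corollary~\ref{cor:many}]
The group $\Pic(\uRep(\bO_{1/2}))$ is trivial, by Theorem~\ref{thm:U}(c,d). Hence the envelope $\cC$ built in the proof of Theorem~\ref{mainthm}(b) satisfies $\Pic(\cC)=\Pic(\cT_0)=\Pic(\cT)$. Taking $\cT$ to be the representation category of a torus of rank $r$, we obtain an envelope with Picard group $\bZ^r$, for every $r \ge 0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nofiber}]
By Theorem~\ref{mainthm}, some discrete category contains super vector spaces, and thus an invertible object of dimension $-1$. It suffices to show that an invertible object $L$ of a strongly discrete category has dimension~1. As $L$ is simple, it is a quotient of an \'etale algebra $E$ that does not decompose as a product. The category of $E$-modules is then pre-Tannakian \cite[Proposition~5.5]{discrete}. Since $E$ is self-dual, there is a non-zero map $\bbone \to E \otimes L$, and so a non-zero map $E \to E \otimes L$ of $E$-modules. Both modules are invertible, so this map is an isomorphism. Comparing their dimensions as $E$-modules gives $\dim(L)=1$.
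\end{proof}

\section{The oligomorphic fundamental group} \label{s:fund}

\subsection{The group and its measure} \label{ss:fund}

Let $\Et(\cC)$ be the category of \'etale algebras in a pre-Tannakian category $\cC$. We recall the relevant results of \cite[\S\S 6--8]{discrete}. There is an admissible group $G=\pi^{\rm olig}(\cC)$ whose category of finitary smooth $G$-sets is anti-equivalent to $\Et(\cC)$. It carries the measure $\mu(f)=f_*(1)$, where $f_*$ is the dual, under the trace pairings, of the algebra map corresponding to $f$. There is a fully faithful tensor functor $\Phi \colon \uPerm(G;\mu) \to \cC$ that takes the object attached to a $G$-set to the corresponding \'etale algebra. It is a weak abelian envelope if $\cC$ is discrete. If it is the abelian envelope then, by definition, every faithful tensor functor from $\uPerm(G;\mu)$ to a pre-Tannakian category extends to an exact tensor functor on $\cC$.

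Tensor functors preserve trace pairings. Therefore, if a tensor functor $\cC' \to \cC$ induces an equivalence $\Et(\cC') \to \Et(\cC)$, then $\cC$ and $\cC'$ have the same group and the same measure.

\subsection{The categories}

Fix $n \ge 2$ and put $H=\SL_n$. Let $\cC$ be the category built in the proof of Theorem~\ref{mainthm}(b) from $\cT=\Rep(H)$ and $Z=k^n$. It is generated by an \'etale algebra $A'$ that has $k^n$ as a subquotient. By Proposition~\ref{prop:bc}(a), $\cC$ is free over $\Rep(H)$, with basis the objects $\tilde{F}(L_{\lambda}) \otimes M$ for $\lambda \in \Lambda'$ and $M \in \Irr(\uRep(\bO_{1/2}))$. We also know that $\Pic(\cC)=\Pic(\Rep(H))$ is trivial.

For $0 \le r<n$, choose a torus $T_r \subset H$ of rank $r$, with character group $\hat{T}_r$. Let $\cC_r$ be the base change of $\cC$ along the restriction functor $\Rep(H) \to \Rep(T_r)$, and let $A_r \in \cC_r$ be the image of $A'$. Since $k^n$ generates $\Rep(T_r)$, Proposition~\ref{prop:bc}(b) shows that $A_r$ generates $\cC_r$. Thus $\cC_r$ is finitely generated and discrete. By Proposition~\ref{prop:bc}(d), we have
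\begin{equation} \label{eq:pic}
\Pic(\cC_r)=\hat{T}_r \cong \bZ^r.
\end{equation}

These categories have a concrete description. The algebra $R$ of \S \ref{ss:bc} is now the coordinate ring of $H$. Left translation makes it an algebra in $\Ind(\Rep(H)) \subset \Ind(\cC)$. Right translation gives an action of the Lie algebra $\mathfrak{h}$ of $H$ on this algebra by derivations, and a $\hat{T}_r$-grading by eigenvalues for the Lie algebra $\mathfrak{t}_r$ of $T_r$. The category $\cC_r$ consists of the finite length $\hat{T}_r$-graded $R$-modules in $\Ind(\cC)$. Forgetting the grading takes induced modules to induced modules, and so defines an exact tensor functor $\cC_r \to \cC_0$.

\subsection{\'Etale algebras}

The next proposition is the main step in the proof of Theorem~\ref{mainthm2}.

\begin{proposition} \label{prop:et}
The functor $\Et(\cC_r) \to \Et(\cC_0)$ is an equivalence.
\end{proposition}

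We first adapt the classical fact that derivations extend uniquely along \'etale maps. Here a \defn{derivation} is a morphism in $\Ind(\cC)$ that satisfies the Leibniz rule.

\begin{lemma} \label{lem:der}
Let $E$ be an \'etale algebra in $\cC_0$, regarded as an $R$-algebra in $\Ind(\cC)$.
\begin{enumerate}
\item A derivation $d$ from $E$ to an $E$-module that vanishes on $R$ is zero.
\item Every derivation $\xi$ of $R$ extends to a derivation of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $E$ is \'etale, we have a decomposition of algebras $E \otimes_R E=E \times J$, in which the first projection is multiplication.

(a) The map $x \otimes y \mapsto x\,d(y)$ on $E \otimes_R E$ kills $J^2$, by the Leibniz rule. We have $J=J^2$, so it kills $1 \otimes y-y \otimes 1$. Thus $d=0$.

(b) Let $E'=E \oplus E\epsilon$ with $\epsilon^2=0$, made into an $R$-algebra by $x \mapsto x+\xi(x)\epsilon$. We need a map of $R$-algebras $E \to E'$ that is the identity modulo $\epsilon$. Put $Q=E \otimes_R E'$, so that $Q/\epsilon Q=E \times J$. Let $I_1$ and $I_2$ be the inverse images in $Q$ of the two factors. Then $I_1+I_2=Q$ and $(I_1I_2)^2=0$. The ideals $I_1^2$ and $I_2^2$ are thus comaximal with product zero, and so $Q=Q_1 \times Q_2$ with $Q_i=I_i^2$. We have $Q_1/\epsilon Q_1=E$.

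Since $E$ is a rigid $R$-module, it is flat, and so $Q$ and $Q_1$ are flat over $E'$. Tensoring the exact sequence $0 \to E\epsilon \to E' \to E \to 0$ with $Q_1$ over $E'$ leaves the outer terms unchanged. By the five lemma, $E' \to Q_1$ is an isomorphism. The composite $E \to Q \to Q_1 \cong E'$ is the required map.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:et}]
Let $E$ be an \'etale algebra in $\cC_0$. By Lemma~\ref{lem:der}, each $\xi \in \mathfrak{h}$ extends uniquely to a derivation $\xi_E$ of $E$. By uniqueness, this is an action of the Lie algebra $\mathfrak{h}$. If $f \colon E \to E_1$ is a morphism in $\Et(\cC_0)$ then $f\xi_E-\xi_{E_1}f$ is a derivation that vanishes on $R$. Hence $f$ is $\mathfrak{h}$-equivariant.

For $X \in \cC$, the space $\Hom_{\Ind(\cC)}(X,E)=\Hom_{\cC_0}(R \otimes X,E)$ is a finite dimensional representation of $\mathfrak{h}=\mathfrak{sl}_n$. It therefore comes from a representation of $H$, and $\mathfrak{t}_r$ acts on it diagonalizably with eigenvalues in $\hat{T}_r$. Applying this to the inclusions of the finite length subobjects of $E$ in $\Ind(\cC)$, we see that $E$ is the direct sum of its eigenobjects for $\mathfrak{t}_r$. This makes $E$ into a $\hat{T}_r$-graded $R$-algebra, and so into an algebra in $\cC_r$. It is \'etale there, as perfectness of the trace pairing can be checked after forgetting the grading. Thus the functor is essentially surjective.

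Conversely, the grading on an \'etale algebra in $\cC_r$ defines an action of $\mathfrak{t}_r$ by derivations extending those of $R$. By uniqueness, it is the grading just constructed. We have seen that all morphisms in $\Et(\cC_0)$ preserve these gradings, so the functor is fully faithful.
\end{proof}

\subsection{Proof of Theorem~\ref{mainthm2}}

The categories $\cC_0, \ldots, \cC_{n-1}$ are finitely generated and discrete. They are pairwise inequivalent by \eqref{eq:pic}. By Proposition~\ref{prop:et} and \S \ref{ss:fund}, they have the same group $G$ and measure $\mu$, and the algebras $A_r$ correspond to the same $G$-set.

Suppose that $\cC_0$ is the abelian envelope of $\uPerm(G;\mu)$. Then there is an exact tensor functor $\cC_0 \to \cC_1$ taking $A_0$ to $A_1$. Writing $[X:L]$ for Jordan--H\"older multiplicities, we obtain $[A_1:\bbone] \ge [A_0:\bbone]$. On the other hand, the exact functor $\cC_1 \to \cC_0$ takes $A_1$ to $A_0$ and every character of $T_1$ to $\bbone$. Some non-trivial character occurs in $k^n$, and hence in $A_1$. Therefore
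\begin{displaymath}
[A_0:\bbone] \ge \sum_{\chi \in \hat{T}_1} [A_1:\chi] > [A_1:\bbone],
\end{displaymath}
which is a contradiction. \qed

\end{document}
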